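\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Wandering domains with bounded geometry]{A length--area proof of Merenkov's theorem\\ on wandering domains\\ with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
S.~Merenkov proved that no $\mathcal C^1$-diffeomorphism of a closed surface of positive genus permutes a dense collection of domains with bounded geometry. We deduce this theorem from one elementary length--area estimate. The same estimate shows that on the sphere, where such diffeomorphisms exist, they have zero topological entropy.
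\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent
F.~Kwakkel and V.~Markovic end their paper~\cite{KM10} with the following problem, whose terms are explained below.

\begin{question}[{\cite[Question~1]{KM10}}]\label{Q:KM}
Can a $\mathcal C^1$-diffeomorphism of a closed surface have positive topological entropy while permuting a dense collection of domains with bounded geometry?
\end{question}

They showed that a $\mathcal C^{1+\alpha}$-diffeomorphism, $\alpha>0$, cannot. Related results on round wandering domains in tori are due to A.~Norton and D.~Sullivan~\cite{NS96}, A.~Navas~\cite{Na17}, and S.~Merenkov~\cite{Me19}. Merenkov then treated uniformly relatively separated uniform quasidisks in~\cite{Me21}, and settled the case of positive genus in~\cite{Me24}. Our aim is a short proof of this last result.

Throughout, a \emph{closed surface} $M$ is compact, connected, oriented, and without boundary, and it carries a smooth Riemannian metric. We write $B(p,r)$ for open metric disks. Consider a compact set $S\subset M$ whose complementary components $D_k,\ k\in\Z$, are the interiors of their closures. The next two definitions come from~\cite{KM10}.

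\begin{definition}\label{D:Perm}
A homeomorphism $f$ of $M$ permutes the dense collection of domains $\{D_k\}_{k\in\Z}$ provided that

\noindent
{\rm (1)} $f(S)=S$, and the closures $\overline{D_k}$ are pairwise disjoint;

\noindent
{\rm (2)} each $D_k$ is disjoint from its images $f^n(D_k),\ n\ne0$;

\noindent
{\rm (3)} the union of the $D_k$ is dense in $M$.
\end{definition}

\begin{definition}\label{D:BG}
The collection has bounded geometry provided that each $\overline{D_k}$ is contractible in $M$ and, for some $C\ge1$, some points $p_k$, and some radii $r_k>0$,
\begin{equation}\label{E:BG}
B(p_k,r_k)\subseteq D_k\subseteq B(p_k,Cr_k),\quad k\in\Z.
\end{equation}
\end{definition}

\begin{theorem}[{Merenkov~\cite[Theorem~1.4]{Me24}}]\label{T:Main}
On a closed surface of genus at least one, no $f\in{\rm Diff}^1(M)$ permutes a dense collection of domains with bounded geometry.
\end{theorem}

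The sphere has to be left out, because a dilation $z\mapsto\lambda z,\ \lambda>1$, permutes a suitable collection of round disks~\cite{Me24}. Question~\ref{Q:KM} still makes sense there, and our method answers it as well. We are not aware of an earlier proof in this case.

\begin{theorem}\label{T:Sphere}
If a $\mathcal C^1$-diffeomorphism of the sphere permutes a dense collection of domains with bounded geometry, then its topological entropy is zero.
\end{theorem}

The proof of Theorem~\ref{T:Main} in~\cite{Me24} straightens an invariant conformal structure on $S$, constructs extremal distributions for transboundary modulus, and goes through the cases of the Nielsen--Thurston classification, with the help of Jenkins' theorem on quadratic differentials. We need none of these steps. We take a band of parallel loops that all pass through the single domain $D_0$. The domains $f^n(D_0)$ shrink, and a logarithmic cutoff around them shows that the image of at least one loop must shrink too. This is impossible for non-contractible loops.

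Several ingredients are borrowed. The dilatation bound in Lemma~\ref{L:Dil} is due to Kwakkel and Markovic; we include a proof. Measuring a curve by an integral outside the domains plus one weight for each domain it meets is O.~Schramm's idea~\cite{Sch95}, which Merenkov applied to this problem in~\cite{Me21,Me24}. In particular, \eqref{E:Leaf} below is an elementary transboundary upper gradient inequality; compare~\cite{Nt22}. Lemma~\ref{L:Diam} takes the place of the observation in~\cite[Lemma~7.1]{Me24} that invariant square-summable weights on wandering domains vanish. The cutoff is the classical one showing that a point has zero capacity.

Section~\ref{S:DD} contains two lemmas on the iterates of $f$. In Section~\ref{S:LA} we prove the length--area estimate and Theorem~\ref{T:Main}. Section~\ref{S:Sphere}, which is not needed for Theorem~\ref{T:Main}, deals with the sphere.

\section{Diameters and dilatation}\label{S:DD}

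\noindent
From now on $M$ is any closed surface, and $f\in{\rm Diff}^1(M)$ permutes a dense collection $\{D_k\}_{k\in\Z}$ satisfying~\eqref{E:BG}. Then $f(D_k)=D_{\tau(k)}$ for a permutation $\tau$ of $\Z$, and by condition~(2) this permutation has no periodic points. Put
$$
d_k=\diam D_k,\qquad E=M\setminus\bigcup_{k\in\Z}\overline{D_k}.
$$
Let $\sigma$ be the area measure and $\iota>0$ the injectivity radius of $M$. By compactness there is a constant $A$ such that disks of radius $r\le\diam M$ have area at least $r^2/A$, and circles of radius $r<\iota$ have length at most $Ar$. The disks $B(p_k,r_k)$ are disjoint and $d_k\le 2Cr_k$, so
$$
\sum_k r_k^2\le A\sigma(M)\quad\text{and}\quad \sum_k d_k^2<\infty.
$$

\begin{lemma}\label{L:Diam}
As $n\to\infty$, we have $\sum_k d_k\,d_{\tau^n(k)}\to0$. In particular, $\diam f^n(D_0)\to0$.
\end{lemma}

\begin{proof}
Fix a finite set $F\subset\Z$. Since $\tau$ has no periodic points, $\tau^n(F)\cap F=\emptyset$ for all large $n$. For such $n$, every $k$ satisfies $k\notin F$ or $\tau^n(k)\notin F$, and the Cauchy--Schwarz inequality gives
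$$
\sum_k d_k\,d_{\tau^n(k)}\le2\Big(\sum_k d_k^2\Big)^{1/2}\Big(\sum_{k\notin F}d_k^2\Big)^{1/2}.
$$
The right side can be made arbitrarily small by the choice of $F$.
\end{proof}

\begin{lemma}[{cf.~\cite[Lemma~2.3]{KM10}}]\label{L:Dil}
For all $n\in\Z$ and $p\in E$,
$$
\|D_pf^n\|^2\le C^2\,|\det D_pf^n|.
$$
\end{lemma}

\begin{proof}
If $h$ is a $\mathcal C^1$-diffeomorphism of $M$, $x_i\to p$, and $\rho_i\to0$, then
\begin{equation}\label{E:Lin}
\diam h(B(x_i,\rho_i))=2\rho_i\big(\|D_ph\|+o(1)\big).
\end{equation}
Indeed, in normal coordinates at $p$ and $h(p)$, distances near the origin are Euclidean up to factors $1+o(1)$, and continuity of $Dh$ gives $h(x)-h(x')=D_ph(x-x')+o(|x-x'|)$ as $x,x'\to p$.

Let $g=f^n$, and let $a\ge b>0$ be the singular values of $D_pg$. The union of the domains is dense and $p$ lies in none of their closures, so each neighborhood of $p$ meets infinitely many of them. Hence there is a sequence of indices $k$, $|k|\to\infty$, along which $D_k$ shrinks to $p$. With $l=\tau^n(k)$, the domains $D_l=g(D_k)$ shrink to $g(p)$, and $r_k,r_l\to0$. By~\eqref{E:BG},
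$$
g(B(p_k,r_k))\subseteq B(p_l,Cr_l),\qquad g^{-1}(B(p_l,r_l))\subseteq B(p_k,Cr_k).
$$
Applying~\eqref{E:Lin} to $g$ at $p$ and to $g^{-1}$ at $g(p)$, we get
$$
(a+o(1))\,r_k\le Cr_l,\qquad (1/b+o(1))\,r_l\le Cr_k.
$$
Multiplying these inequalities yields $a/b\le C^2$, that is, $a^2\le C^2ab$.
\end{proof}

\section{The length--area estimate}\label{S:LA}

\noindent
Let $\T^1$ be the circle. A \emph{band} is a smooth embedding $\Phi\colon\T^1\times[0,1]\to M$, and its \emph{leaves} are the loops $\gamma_t=\Phi(\T^1\times\{t\})$. Since $\Phi$ is bi-Lipschitz onto its image, there is a constant $L>0$ such that
\begin{equation}\label{E:Band}
\int_0^1\!\!\int_{\gamma_t}\rho\,ds\,dt\le L\int_M\rho\,d\sigma,
\qquad
\big|\{t:\gamma_t\cap\overline{D_k}\ne\emptyset\}\big|\le Ld_k
\end{equation}
for all Borel functions $\rho\ge0$ and all $k\in\Z$. Here $|\cdot|$, applied to a subset of $\R$, is Lebesgue outer measure.

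\begin{proposition}\label{P:LA}
If every leaf of a band meets $D_0$, then
$$
\lim_{n\to\infty}\ \inf_{0\le t\le1}\diam f^n(\gamma_t)=0.
$$
\end{proposition}

\begin{proof}
Suppose not. Then there is $\varepsilon\in(0,\iota)$ such that, for infinitely many $n>0$,
\begin{equation}\label{E:Big}
\diam f^n(\gamma_t)>2\varepsilon\quad\text{for all }t\in[0,1].
\end{equation}
Fix the constants
$$
T=16L^2C^2A\,\sigma(M),\qquad \delta=\varepsilon e^{-T},\qquad \Lambda=2/(T\delta),
$$
which do not depend on $n$. By Lemma~\ref{L:Diam} we can choose $n$ satisfying~\eqref{E:Big} and so large that
\begin{equation}\label{E:Choice}
\diam f^n(D_0)<\delta,\qquad L\Lambda\sum_k d_k\,d_{\tau^n(k)}<\frac12.
\end{equation}

Take a smooth $\varphi\colon\R\to[0,1]$ with $\varphi=0$ on $(-\infty,0]$, $\varphi=1$ on $[1,\infty)$, and $|\varphi'|\le2$. Let $y=f^n(p_0)$, and define
$$
u(x)=\varphi\Big(\frac1T\log\frac{\varepsilon}{\dist(x,y)}\Big),\qquad u(y)=1.
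$$
This function is smooth, equals 1 on $B(y,\delta)$, and vanishes outside $B(y,\varepsilon)$. At distance $r\in[\delta,\varepsilon]$ from $y$ we have $|\nabla u|\le2/(Tr)$. Thus $u$ is $\Lambda$-Lipschitz, and
$$
\int_M|\nabla u|^2d\sigma\le\int_\delta^\varepsilon\frac{4}{T^2r^2}\,Ar\,dr=\frac{4A}T.
$$
Consider the $\mathcal C^1$ function $v=u\circ f^n$. By Lemma~\ref{L:Dil} and a change of variables,
$$
\int_E|\nabla v|^2d\sigma\le C^2\int_E\big(|\nabla u|^2\circ f^n\big)\,|\det Df^n|\,d\sigma\le\frac{4C^2A}{T}.
$$
The Cauchy--Schwarz inequality and the choice of $T$ now give
\begin{equation}\label{E:Half}
L\int_E|\nabla v|\,d\sigma\le\frac12.
\end{equation}

On every leaf $\gamma_t$ the function $v$ takes the value 1, because $\gamma_t$ meets $D_0$ and $f^n(D_0)\subseteq B(y,\delta)$. It also takes the value 0, because $f^n(\gamma_t)\not\subseteq B(y,\varepsilon)$ by~\eqref{E:Big}. Since $\gamma_t$ is connected,
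$$
[0,1]=v(\gamma_t)\subseteq v(\gamma_t\cap E)\ \cup\bigcup_{k:\ \gamma_t\cap\overline{D_k}\ne\emptyset}v(\overline{D_k}).
$$
The set $v(\overline{D_k})=u(\overline{D_{\tau^n(k)}})$ has diameter at most $\Lambda d_{\tau^n(k)}$. Also, $|v(X)|\le\int_X|\nabla v|\,ds$ for each Borel set $X\subseteq\gamma_t$: this is clear for arcs, hence for relatively open sets, and it follows in general by outer regularity. Therefore
\begin{equation}\label{E:Leaf}
1\le\int_{\gamma_t\cap E}|\nabla v|\,ds+\Lambda\sum_{k:\ \gamma_t\cap\overline{D_k}\ne\emptyset}d_{\tau^n(k)}.
\end{equation}
Integrating over $t\in[0,1]$ and using~\eqref{E:Band}, we obtain
$$
1\le L\int_E|\nabla v|\,d\sigma+L\Lambda\sum_k d_k\,d_{\tau^n(k)}.
$$
By~\eqref{E:Half} and~\eqref{E:Choice} the right side is less than 1, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Suppose that such an $f$ exists. Since $M$ has positive genus, there is a smooth non-contractible simple closed curve through $p_0$. A thin tubular neighborhood of this curve is a band whose leaves $\gamma_t$ are non-contractible and all meet $D_0$. Each $f^n$ is a homeomorphism, so the loops $f^n(\gamma_t)$ are non-contractible as well. A loop of diameter less than $\iota$ lies in an embedded disk, and hence $\diam f^n(\gamma_t)\ge\iota$ for all $n$ and $t$. This contradicts Proposition~\ref{P:LA}.
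\end{proof}

\begin{remark}
The proof does not use that the closures $\overline{D_k}$ are disjoint or contractible, or that $D_k$ is the interior of its closure. It makes no assumption on the area of $S$, and $f$ may reverse orientation.
\end{remark}

\section{Diffeomorphisms of the sphere}\label{S:Sphere}

\noindent
On the sphere we apply Proposition~\ref{P:LA} to loops that separate two points. We also use the variational principle: the topological entropy of a continuous self-map of a compact metric space is the supremum of the entropies of its ergodic invariant Borel probability measures~\cite[Section~8.2]{Wa82}.

\begin{proof}[Proof of Theorem~\ref{T:Sphere}]
By compactness and Lemma~\ref{L:Diam}, there is a sequence $n_i\to\infty$ such that $f^{n_i}(D_0)$ shrinks to a point $y$. For $0<\varepsilon<\iota$, let $X_\varepsilon=M\setminus B(y,\varepsilon)$, a connected set. We claim that
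\begin{equation}\label{E:Conv}
\diam f^{-n_i}(X_\varepsilon)\to0,\quad i\to\infty.
\end{equation}
Otherwise, along a subsequence, there are points $a_i,b_i\in f^{-n_i}(X_\varepsilon)$ that converge to distinct points $a$ and $b$. Identify $M\setminus\{b\}$ diffeomorphically with $\C$ so that $a=0$, and take a thin band of circles centered at 0 that all meet $D_0$. For large $i$, every leaf $\gamma_t$ separates $a_i$ from $b_i$, and so it meets the connected set $f^{-n_i}(X_\varepsilon)$. Thus $f^{n_i}(\gamma_t)$ meets both $X_\varepsilon$ and $f^{n_i}(D_0)$, and the latter set lies in $B(y,\varepsilon/2)$ for large $i$. Hence $\diam f^{n_i}(\gamma_t)\ge\varepsilon/2$ for all $t$, contrary to Proposition~\ref{P:LA}.

Suppose that $\mu$ is an invariant Borel probability measure without atoms. As $M$ is compact, sets of small diameter have uniformly small $\mu$-measure. So~\eqref{E:Conv} gives $\mu(X_\varepsilon)=\mu(f^{-n_i}(X_\varepsilon))\to0$. Thus $\mu(X_\varepsilon)=0$ for all $\varepsilon$, and $\mu(\{y\})=1$, which is absurd. It follows that every ergodic invariant probability measure has an atom. Such a measure is carried by a periodic orbit and has zero entropy, so the variational principle completes the proof.
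\end{proof}

\end{document}
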